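\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\prt}{\mathbin{\widehat{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\UCB}{UCB(\widehat{G})}

\begin{document}
\title{Projective modules over Fourier algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forrest, Lee and Samei investigated which of the natural modules over the Fourier algebra of a locally compact group are operator projective. We give a short proof of their classification, mostly by reading a splitting of the module action as a continuous function on the group. The same arguments sharpen their conditions to necessary and sufficient ones.
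\end{abstract}

\maketitle

\section{Introduction}

Since Johnson's theorem that $L^1(G)$ is amenable exactly when $G$ is \cite{John}, many properties of a locally compact group $G$ have been recognized in the homology of its algebras. Dales and Polyakov \cite{DP} carried this out for the standard modules over $L^1(G)$. On the dual side, Ruan's work \cite{Ru} showed that the Fourier algebra $A(G)$ should be treated as an operator space.

In that category, Forrest, Lee and Samei \cite{FLS} studied the projectivity of the natural $A(G)$-modules. Their main result is the classification tabulated in \cite[Section 8]{FLS}. One row of the table, for $A(G)$ itself, is quoted there from \cite{RX} and \cite{Ar}. All the other rows are contained in the following theorem, which we will prove.

\begin{thm}\label{main}
Let $G$ be a locally compact group and $1<p<\infty$. As left $A(G)$-modules:
\begin{enumerate}
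\item[(i)] each of $C^*_r(G)$, $\UCB$, $C^*_\delta(G)$, $C^*(G)$, $L^p(G)$ and $L^p(VN(G))$ is operator projective if and only if $G$ is discrete and amenable;
\item[(ii)] each of $L^1(G)$ and $L^2(VN(G))_c$ is operator projective if and only if $G$ is discrete;
\item[(iii)] each of $VN(G)$, $L^\infty(G)$, $A(G)^{**}$ and $\UCB^*$ is operator projective if and only if $G$ is finite;
\item[(iv)] $B(G)$ is operator projective if and only if $G$ is compact or $\dim B(G)/A(G)=1$. The second alternative does not occur for discrete $G$.
\end{enumerate}
\end{thm}

For discrete groups, the necessary condition obtained in \cite{FLS} in case (i) is that $G$ does not contain $\mathbb{F}_2$, and none is obtained for $C^*(G)$. For $VN(G)$, $A(G)^{**}$ and $\UCB^*$ it is that $G$ has no infinite amenable subgroup. For non-discrete groups, $L^\infty(G)$ and $L^p(VN(G))$ with $p<2$ were left open. Daws \cite[Theorem 4.12]{Daws} settled the latter by extending the method of \cite{FLS}. The other improvements appear to be new.

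The proofs in \cite{FLS} transfer projectivity to special subgroups. They draw on Lie approximation, Zelmanov's theorem on compact groups, the operator approximation property for almost connected groups, non-complementation theorems, and the operator spaces spanned by free generators. We need none of these. A splitting of the module action on $X$ gives operators $\rho_s$ on $X$ which depend continuously on $s\in G\cup\{\infty\}$. Continuity on $G$ forces discreteness, and continuity at $\infty$ forces finiteness. Amenability comes from taking the adjoint of the splitting and applying Kesten's criterion.

Several ingredients have a history. Evaluating a splitting on the spectrum is Helemskii's technique for projective ideals \cite[Chapter IV]{Hel}, and Proposition \ref{infinity} is a variant of the codimension obstruction in \cite[Proposition 1.3]{DP}. Shrinking supports are used against module maps in \cite{FLS} and \cite{Daws}. Random signs are a familiar way of detecting amenability through multipliers; see \cite{Boz} and \cite{P95}. The positive results are those of \cite{FLS}, with the splittings written out.

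\section{Preliminaries}

We refer to \cite{Eym} for Fourier algebras and to \cite{ER,P03} for operator spaces. Write $A=A(G)$, let $A_c$ be the dense ideal of compactly supported functions in $A$, and let $A_+=A\oplus_1\mathbb{C}1$. The duality $A^*=VN(G)$ is given by $\la\lambda(s),u\ra=u(s)$. Left and right translations act on $A$ continuously and by complete isometries, and $A\prt A=A(G\times G)$. Haar measure is denoted by $|\cdot|$, the index conjugate to $p$ by $p'$, and $\check u(s)=u(s^{-1})$.

A \emph{module} is a left $A$-module $X$ which is an operator space with completely bounded action $\pi:A_+\prt X\to X$. We put $X_0=\overline{\operatorname{span}}\,A\cdot X$, and $X$ is \emph{essential} if $X_0=X$. We use operator projectivity in the following standard form (see \cite{Wood}): $X$ is operator projective if and only if it has a \emph{splitting}, that is, a completely bounded module map
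\[
\rho:X\to A_+\prt X\quad\text{with}\quad \pi\rho=\id_X .
\]

The modules in Theorem \ref{main} are those of \cite{FLS}. On $B(G)$ and on $L^p(G)=[L^1(G),L^\infty(G)]_{1/p'}$ the action is pointwise multiplication. On $C^*(G)$ it extends pointwise multiplication on $L^1(G)$. Dual spaces carry the dual action. The spaces $C^*_r(G)$, $C^*_\delta(G)=\overline{\operatorname{span}}\,\lambda(G)$ and $\UCB=VN(G)_0$ are submodules of $VN(G)$. We recall $L^p(VN(G))$ in Section \ref{sec-Lp}.

For $s\in G$ and a compact neighbourhood $V$ of $e$, put
\[
u_{s,V}(t)=|V|^{-1}\la\lambda(t)1_V,1_{sV}\ra .
\]
This function is nonnegative, is supported in $sVV^{-1}$, and satisfies $u_{s,V}(s)=\norm{u_{s,V}}_A=1$. Limits in $V$ are taken as $V$ shrinks to $e$. If $G$ is not discrete, then $|VV^{-1}|\to0$, so that
\begin{equation}\label{bump}
\norm{u_{s,V}}_{L^q(G)}\to0\quad\text{and}\quad\norm{\check u_{s,V}}_{L^q(G)}\to0\qquad(1\le q<\infty).
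\end{equation}

Now let $G$ be discrete, and let $\tau$ be the canonical trace on $VN(G)$. For $T\in VN(G)$ put $\widehat T(s)=\la T,\delta_s\ra$. Then $\delta_s\cdot T=\widehat T(s)\lambda(s)$, and hence $\UCB=C^*_\delta(G)=C^*_r(G)$. For $T\in M_n(VN(G))$ we have
\[
\sum_s\widehat T(s)^*\widehat T(s)=(\id\otimes\tau)(T^*T),\qquad
\sum_s\widehat T(s)\widehat T(s)^*=(\id\otimes\tau)(TT^*).
\]
Therefore $T\mapsto\widehat T$ is a complete contraction from $VN(G)$ into each of the column, row and operator Hilbert spaces
\begin{equation}\label{hat}
\ell^2(G)_c,\qquad \ell^2(G)_r,\qquad \ell^2(G)_{oh}=[\ell^2(G)_c,\ell^2(G)_r]_{1/2}.
\end{equation}

The letter $\mu$ always denotes a finitely supported probability measure on a discrete group $G$. If $G$ is not amenable, then $\norm{\lambda(\mu)}<1$ for some $\mu$, by Kesten's theorem \cite{Kes}. Taking convolution powers, we obtain:
\begin{equation}\label{kesten}
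\text{if }\inf_\mu\norm{\lambda(\mu)}>0,\text{ then $G$ is amenable.}
\end{equation}

\section{General theory related to projectivity}

This section contains one sufficient condition for projectivity and three necessary ones. The sufficient condition uses the approximate diagonal of \cite{Ru}, which is explicit for discrete groups.

\begin{thm}\label{positive}
If $G$ is discrete and amenable, then every essential module $X$ is operator projective.
\end{thm}

\begin{proof}
Let $F$ run through a F{\o}lner net, and put
\[
d_F=\sum_s\frac{|sF\cap F|}{|F|}\,\delta_s\otimes\delta_s\in A\prt A .
\]
This is the coefficient of the regular representation of $G\times G$ at the unit vector $|F|^{-1/2}\sum_{t\in F}\delta_{(t,t)}$, so $\norm{d_F}=1$. The maps $x\mapsto(\id\otimes\pi)(d_F\otimes x)$ are therefore uniformly completely bounded. On $\delta_s\cdot X$ they converge to $x\mapsto\delta_s\otimes x$. These subspaces have dense span, so the maps converge pointwise on $X$, and the limit is a splitting.
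\end{proof}

This proves the ``if'' parts of Theorem \ref{main}(i) and (iii), since the modules there are essential under the stated conditions on $G$.

The characters of $A_+$ are the evaluations at the points of $G_\infty=G\cup\{\infty\}$. Applying them to the first factor turns each $w\in A_+\prt X$ into a function $w:G_\infty\to X$ with $\norm{w(s)}\le\norm w$. This function is continuous, as one sees by approximating $w$ by finite sums of elementary tensors. Given a splitting $\rho$, we define
\[
\rho_s(x)=\rho(x)(s)\qquad(s\in G_\infty,\ x\in X).
\]
Then $s\mapsto\rho_s(x)$ is continuous, $\norm{\rho_s}\le\norm\rho$, and
\begin{equation}\label{eigen}
\rho_s(u\cdot x)=u(s)\rho_s(x)\qquad(u\in A).
\end{equation}

Without an approximation property we cannot assert that the values $w(s)$ determine $w$. The next lemma is a substitute which holds for every group.

\begin{lem}\label{unique}
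If $w\in A_+\prt X$ and $w(s)=0$ for all $s\in G$, then $A\cdot\pi(w)=0$.
\end{lem}

\begin{proof}
Write $L_ru(t)=u(r^{-1}t)$ and $f_s(t)=f(ts)$. Fix $f,v\in A_c$. The map $s\mapsto vf_s$ from $G$ to $A$ is continuous with compact support. We claim that for every $w\in A_+\prt X$,
\[
\int_G f(r)\,v\cdot\pi\big((L_r\otimes\id)w\big)\,dr=\int_G (vf_s)\cdot w(s^{-1})\,ds .
\]
Both integrands are continuous with compact support, and both sides are bounded and linear in $w$. So we may take $w=u\otimes x$. The claim then follows from the identity $\int f(r)\,vL_ru\,dr=\int u(s^{-1})\,vf_s\,ds$ in $A$, which is checked by evaluating at $t$ and substituting $r=ts$.

For the given $w$ the right side is zero. Take $f\ge0$ with integral one and let its support shrink to $e$. We get $v\cdot\pi(w)=0$ for all $v\in A_c$.
\end{proof}

\begin{prop}\label{local}
A module $X$ is not operator projective in either of the following cases:
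\begin{enumerate}
\item[(a)] there is $x\in X$ such that $A\cdot x\ne0$ and $u_{s,V}\cdot x\to0$ for all $s$ in a dense subset of $G$;
\item[(b)] $X$ contains $A_c$ as an algebraic submodule, and $\norm{u_{s,V}}_X\to0$ for all $s\in G$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\rho$ be a splitting. By \eqref{eigen}, $\rho_s(x)=\rho_s(u_{s,V}\cdot x)$. Thus $\rho_s(x)=0$ on a dense set, and by continuity on all of $G$. Lemma \ref{unique} with $w=\rho(x)$ gives $A\cdot x=0$, a contradiction.

(b) Any non-zero $x\in A_c$ satisfies (a), because $u_{s,V}\cdot x=x\cdot u_{s,V}$.
\end{proof}

\begin{prop}\label{infinity}
Let $G$ be non-compact, and let $\rho$ be a splitting of $X$ such that $\rho_s$ has rank at most one for each $s\in G$. Then $\dim X/X_0\le1$. The rank condition is automatic if $G$ is discrete and $\dim\delta_s\cdot X\le1$ for all $s$.
\end{prop}

\begin{proof}
If $\rho_\infty(x)$ and $\rho_\infty(y)$ were linearly independent, so would be $\rho_s(x)$ and $\rho_s(y)$ for $s\in G$ near $\infty$. Hence $\rho_\infty$ has rank at most one. Its kernel lies in $X_0$, since $\rho_\infty(x)=0$ means $\rho(x)\in A\prt X$, and then $x=\pi\rho(x)\in X_0$. The last assertion follows from $\rho_s(x)=\rho_s(\delta_s\cdot x)$.
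\end{proof}

For $\phi\in X^*$, define $M_\phi:X\to VN(G)$ by $\la M_\phi(x),u\ra=\phi(u\cdot x)$. Under the isometry $(A\prt X)^*=CB(X,VN(G))$, this map corresponds to $\phi\circ\pi$.

\begin{prop}\label{adjoint}
If $X$ is essential and $\rho$ is a splitting, then $\rho(X)\subseteq A\prt X$ and
\[
\norm\phi\le\norm\rho\,\norm{M_\phi}_{cb}\qquad(\phi\in X^*).
\]
\end{prop}

\begin{proof}
We have $\rho(u\cdot x)=u\cdot\rho(x)\in A\prt X$, and $\phi=(\phi\circ\pi)\circ\rho$.
\end{proof}

\section{The modules $B(G)$, $A(G)^{**}$, and $\UCB^*$}

We first record a standard fact about $B_r(G)=C^*_r(G)^*$, which lies between $A$ and $B(G)$.

\begin{lem}\label{codim}
If $G$ is infinite and discrete, then $\dim B_r(G)/A\ge2$.
\end{lem}

\begin{proof}
Let $z$ be the central projection of $C^*_r(G)^{**}$ supporting the regular representation, so that $zC^*_r(G)^{**}=VN(G)$ and $B_r(G)=A\oplus(1-z)B_r(G)$. An irreducible representation $\sigma$ of $C^*_r(G)$ sends $z$ to $0$ or $1$. Suppose that $\sigma(z)=1$. Then $B(\mathcal H_\sigma)$ is a direct summand of the finite von Neumann algebra $VN(G)$, so $\sigma$ is finite dimensional. Its coefficients lie in $A\subseteq c_0(G)$, so the unitary matrices $\sigma(s)$ tend to zero, which is absurd. Hence all pure states of $C^*_r(G)$ lie in $(1-z)B_r(G)$. There are at least two of them, and two distinct states are linearly independent.
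\end{proof}

\subsection{Operator Projectivity of $B(G)$}

\begin{thm}\label{thm-B}
$B(G)$ is operator projective if and only if $G$ is compact or $\dim B(G)/A=1$. The second alternative does not occur for discrete $G$.
\end{thm}

\begin{proof}
In the two cases $B(G)$ is $A$ or is completely isomorphic to $A_+$, and $x\mapsto x\otimes1$ is a splitting. Conversely, let $G$ be non-compact and let $\rho$ be a splitting. For $s\in G$, choose $u\in A$ with $u(s)=1$. Since $ux\in A$ for $x\in B(G)$, \eqref{eigen} gives
\[
\rho_s(x)=\rho_s(ux)=\rho_s\big((ux)\cdot1\big)=x(s)\rho_s(1).
\]
As $B(G)_0=A$ and $1\notin A$, Proposition \ref{infinity} gives $\dim B(G)/A=1$. The last assertion follows from Lemma \ref{codim}.
\end{proof}

\subsection{Operator Projectivity of $A(G)^{**}$ and $\UCB^*$}

\begin{thm}\label{thm-dual}
If $A(G)^{**}$ or $\UCB^*$ is operator projective, then $G$ is finite.
\end{thm}

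\begin{proof}
Let $X$ be the module in question, and let $x\in X$ be a weak$^*$ cluster point of $(u_{e,V})$. Then $\la u\cdot x,\lambda(e)\ra=u(e)$, so $A\cdot x\ne0$. Also $u\cdot x=0$ whenever $u$ vanishes near $e$. By Proposition \ref{local}(a), $G\setminus\{e\}$ is not dense. Thus $G$ is discrete.

Now $\delta_s\cdot y=\la y,\lambda(s)\ra\delta_s$ for $y\in X$, so $X_0=A$. If $G$ is infinite, Proposition \ref{infinity} gives $\dim X/A\le1$. But restriction to $C^*_r(G)$ maps $X/A$ onto $B_r(G)/A$, contradicting Lemma \ref{codim}.
\end{proof}

\section{The modules $C^*_r(G)$, $\UCB$, $C^*_\delta(G)$, and $VN(G)$}

\begin{thm}\label{thm-Cr}
If one of $C^*_r(G)$, $\UCB$ and $C^*_\delta(G)$ is operator projective, then $G$ is discrete and amenable. If $VN(G)$ is operator projective, then $G$ is finite.
\end{thm}

\begin{proof}
Suppose that $G$ is not discrete. Proposition \ref{local}(b) applies to $C^*_r(G)$, by \eqref{bump} with $q=1$. The other three modules contain $x=\lambda(e)$. Since $u\cdot x=u(e)x$, Proposition \ref{local}(a) applies to them with the dense set $G\setminus\{e\}$. So we may assume that $G$ is discrete, and the first three modules then coincide.

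Let $\rho:C^*_r(G)\to A\prt C^*_r(G)$ be a splitting. We have $\rho(\lambda(s))=\delta_s\cdot\rho(\lambda(s))=\delta_s\otimes T_s$ for some $T_s$, and applying $\pi$ shows that $\la T_s,\delta_s\ra=1$. The pairing $u\otimes T\mapsto\la T,u\ra$ is contractive on $A\prt C^*_r(G)$. Its composition with $\rho$ sends every $\lambda(s)$ to $1$. Hence $1\le\norm\rho\norm{\lambda(\mu)}$ for all $\mu$, and $G$ is amenable by \eqref{kesten}.

Finally, suppose that $VN(G)$ is operator projective and $G$ is infinite. Proposition \ref{infinity} gives $\dim VN(G)/C^*_r(G)\le1$. For a countably infinite subgroup $H$, the conditional expectation maps this quotient onto $VN(H)/C^*_r(H)$. The latter is infinite dimensional, because $C^*_r(H)$ is separable and an infinite dimensional von Neumann algebra is not.
\end{proof}

\section{The modules $L^p(VN(G))$ for $1<p<\infty$}\label{sec-Lp}

\subsection{$A(G)$-module structures on $L^p(VN(G))$}

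We recall the definition from \cite[Section 6]{FLS}; see also \cite{Daws}, where the actions are described as pointwise products. The Plancherel weight gives $L^2(VN(G))=L^2(G)$. For $g\in A_c$, the elements $\lambda(g)\in VN(G)$, $g\in L^2(G)$ and $\check g\in A$ are identified. Writing $X_p=L^p(VN(G))$, we have
\[
X_p=\begin{cases}
[L^2(G)_{oh},A]_{2/p-1}, & 1<p\le2,\\
[L^2(G)_{oh},VN(G)]_{1-2/p}, & 2\le p<\infty,
\end{cases}
\]
and we put $X_\infty=VN(G)$. The action is interpolated from the endpoints. On $L^2(G)$, a function $u\in A$ acts as multiplication by $\check u$ in the first case and by $u$ in the second. The unitary $\xi\mapsto\Delta^{-1/2}\check\xi$, where $\Delta$ is the modular function, intertwines these two actions. So there is no ambiguity at $p=2$, or for the column space $L^2(VN(G))_c$.

All these actions are completely contractive. Indeed, $A\to L^\infty(G)$ is a complete contraction, and multiplication represents the commutative $C^*$-algebra $L^\infty(G)$ both in $CB(L^2(G)_c)=B(L^2(G))$ and in $CB(L^2(G)_r)=B(L^2(G))^{op}$. The rest follows by interpolation.

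In both cases $A_c$ is a submodule of $X_p$, through $g\mapsto g\in A$ in the first and $g\mapsto\lambda(g)$ in the second. If $\theta<1$ is the interpolation parameter, then respectively
\begin{equation}\label{interp}
\norm g_{X_p}\le\norm{\check g}_{L^2(G)}^{1-\theta}\norm g_A^\theta
\qquad\text{and}\qquad
\norm g_{X_p}\le\norm g_{L^2(G)}^{1-\theta}\norm g_{L^1(G)}^\theta .
\end{equation}

\subsection{Operator Projectivity of $L^p(VN(G))$}

For discrete $G$, the norm of $X_p$ is the usual $\norm T_p=\tau(|T|^p)^{1/p}$. A finitely supported real function $\phi$ defines the functional $\delta_s\mapsto\phi(s)$ on $X_p$. By trace duality its norm is $\norm{\lambda(\phi)}_{p'}$. The associated map is $M_\phi(\delta_s)=\phi(s)\lambda(s)$.

\begin{lem}\label{signs}
Let $G$ be discrete and let $k\ge2$ be an integer. For every $\mu$ there is a real function $\phi$ with $\phi^2=\mu$ such that
\[
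\norm{\lambda(\phi)}_{2k}\le\sqrt k,\qquad\norm{\lambda(\phi)}_1\ge1/k,\qquad
\norm{M_\phi}_{CB(X_2,VN(G))}=\norm{\lambda(\mu)}^{1/2}.
\]
\end{lem}

\begin{proof}
Put $\phi(s)=\varepsilon_s\mu(s)^{1/2}$ with independent uniform signs $\varepsilon_s$, and $y=\lambda(\phi)$. The expectation of a product of signs is $0$ or $1$, and so is the trace of a group element. Comparing the expansions term by term and using the scalar Khintchine inequality, we get
\[
\mathbb E\,\tau\big((y^*y)^k\big)\le\mathbb E\Big(\sum_s\varepsilon_s\mu(s)^{1/2}\Big)^{2k}\le k^k .
\]
Fix signs for which $\norm y_{2k}\le\sqrt k$. H\"older's inequality $1=\norm y_2\le\norm y_1^{1/3}\norm y_4^{2/3}$ then gives $\norm y_1\ge1/k$.

The dual of $X_2=\ell^2(G)_{oh}$ is again an operator Hilbert space, so the formula for its matrix norms \cite[Chapter 7]{P03} gives
\[
\norm{M_\phi}_{cb}^2=\Big\Vert\sum_s\mu(s)\,\lambda(s)\otimes\overline{\lambda(s)}\Big\Vert .
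\]
This equals $\norm{\lambda(\mu)}$, because $\lambda\otimes\overline\lambda$ is a multiple of $\lambda$.
\end{proof}

\begin{thm}\label{thm-LpVN}
Let $1<p<\infty$. If $L^p(VN(G))$ is operator projective, then $G$ is discrete and amenable.
\end{thm}

\begin{proof}
By \eqref{bump}, \eqref{interp} and Proposition \ref{local}(b), $G$ is discrete. Fix an integer $k\ge2$ with $2k>p'$. Put $q=\infty$ if $p\ge2$, and $q=(2k)'$ if $p<2$. By reiteration \cite[Theorem 4.6.1]{BL}, $X_p=[X_2,X_q]_\theta$ for some $0\le\theta<1$.

Given $\mu$, take $\phi$ from Lemma \ref{signs}. Since the action on $X_q$ is completely contractive, $\norm{M_\phi}_{CB(X_q,VN(G))}\le\norm{\lambda(\phi)}_{q'}\le\sqrt k$. For a splitting $\rho$ of $X_p$, Proposition \ref{adjoint} and interpolation now give
\[
1/k\le\norm{\lambda(\phi)}_{p'}\le\norm\rho\,\norm{M_\phi}_{CB(X_p,VN(G))}\le\norm\rho\,\norm{\lambda(\mu)}^{(1-\theta)/2}\,k^{\theta/2}.
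\]
Hence $G$ is amenable by \eqref{kesten}.
\end{proof}

\begin{thm}\label{thm-column}
$L^2(VN(G))_c$ is operator projective if and only if $G$ is discrete.
\end{thm}

\begin{proof}
Necessity follows from \eqref{bump} and Proposition \ref{local}(b). For discrete $G$, the map $\delta_s\mapsto\delta_s\otimes\delta_s$ is the composition
\[
\ell^2(G)_c\longrightarrow\ell^2(G\times G)_c=\ell^2(G)_c\prt\ell^2(G)_c\longrightarrow A\prt\ell^2(G)_c
\]
(see \cite[Section 9.3]{ER} for the equality). The first arrow is an isometry of column spaces. The second is induced by the inclusion $\ell^2(G)_c\to A$, whose adjoint is the complete contraction $VN(G)\to\ell^2(G)_r$ of \eqref{hat}. So the map is completely contractive, and it is a splitting.
\end{proof}

\section{The modules $L^p(G)$ $(1\le p\le\infty)$ and $C^*(G)$}

\subsection{Operator Projectivity of $L^p(G)$}

\begin{thm}\label{thm-Lp}
$L^1(G)$ is operator projective if and only if $G$ is discrete. If $1<p<\infty$ and $L^p(G)$ is operator projective, then $G$ is discrete and amenable.
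\end{thm}

\begin{proof}
Discreteness is necessary in both cases, by \eqref{bump} and Proposition \ref{local}(b). Let $G$ be discrete. Since $\ell^1(G)$ has the maximal operator space structure, the contraction $\delta_s\mapsto\delta_s\otimes\delta_s$ is a splitting of $\ell^1(G)$.

Now let $\rho$ be a splitting of $\ell^p(G)$, where $1<p<\infty$. Given $\mu$, consider the analytic family
\[
M_{\mu^z}(x)=\sum_{s\in\operatorname{supp}\mu}\mu(s)^zx(s)\lambda(s).
\]
For $\operatorname{Re}z=0$ this is a contraction on $\ell^1(G)$, hence a complete contraction. For $\operatorname{Re}z=1$ its cb-norm on $\ell^\infty(G)$ is at most $\norm{\lambda(\mu)}$. Indeed, for contractions $a_s\in M_n$ and $\xi\in\ell^2(G;\mathbb C^n)$,
\[
\Big\Vert\sum_s\mu(s)^za_s\xi(s^{-1}t)\Big\Vert\le\sum_s\mu(s)\norm{\xi(s^{-1}t)}\qquad(t\in G).
\]
Put $\phi=\mu^{1/p'}$, a unit vector of $\ell^{p'}(G)$. The three lines theorem, applied at each matrix level, shows that $M_\phi$ has cb-norm at most $\norm{\lambda(\mu)}^{1/p'}$ on $\ell^p(G)$. Proposition \ref{adjoint} gives $1\le\norm\rho\norm{\lambda(\mu)}^{1/p'}$, and \eqref{kesten} applies.
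\end{proof}

\begin{thm}\label{thm-Linfty}
If $L^\infty(G)$ is operator projective, then $G$ is finite.
\end{thm}

\begin{proof}
If $G$ is infinite and discrete, Proposition \ref{infinity} gives $\dim\ell^\infty(G)/c_0(G)\le1$, which is false. If $G$ is not discrete, it contains a compact nowhere dense set $K$ of positive measure. Proposition \ref{local}(a) then applies to $x=1_K$ and the dense set $G\setminus K$.

We recall how to find $K$. Take a compactly generated open subgroup $H$, and neighbourhoods $U_n$ of $e$ with $|U_n|\to0$. By \cite[Theorem 8.7]{HR}, $H$ has a compact normal subgroup $N\subseteq\bigcap_nU_n$ with $H/N$ second countable. Countably many cosets of $N$ then form a dense null subset of $H$. Its complement in $H$ contains a compact set $K$ of positive measure.
\end{proof}

\subsection{Operator Projectivity of $C^*(G)$}

\begin{thm}\label{thm-full}
If $C^*(G)$ is operator projective, then $G$ is discrete and amenable.
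\end{thm}

\begin{proof}
By \eqref{bump} with $q=1$ and Proposition \ref{local}(b), $G$ is discrete. Given $\mu$, take $\phi$ from Lemma \ref{signs} with $k=2$. Its norm as a functional on $C^*(G)$ is $\norm\phi_{B(G)}=\norm\phi_A=\norm{\lambda(\phi)}_1\ge1/2$. The map $M_\phi$ factors through the complete contractions $C^*(G)\to VN(G)\to\ell^2(G)_{oh}$; see \eqref{hat}. For a splitting $\rho$, Proposition \ref{adjoint} therefore gives $1/2\le\norm\rho\norm{\lambda(\mu)}^{1/2}$, and \eqref{kesten} applies.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Open problems and Summary of the results}

Theorems \ref{thm-full} and \ref{thm-Linfty} give negative answers to Questions 2 and 3 of \cite{FLS}, and Theorem \ref{thm-LpVN} recovers Daws's negative answer to Question 4. Two problems from \cite{FLS} are not resolved here.

\medskip
Q1. Can $A(G)$ have codimension one in $B(G)$?

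By Lemma \ref{codim}, such a group is not discrete. Further classes of groups are excluded in \cite[Theorem 4.5]{FLS}.

\medskip
Q2. For which $G$ is $A(G)$ operator projective over itself?

This holds for [IN]-groups \cite{RX} and fails for $SL(3,\mathbb R)$ \cite{Ar}. Crann and Tanko \cite{CT} proved that a completely contractive splitting exists only for [IN]-groups.

\medskip
The table lists each criterion and the theorems that prove it.

\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|p{4.7cm}|p{4.1cm}|p{2.3cm}|}
\hline
Module & Operator projective iff & Theorems\\
\hline
$C^*_r(G)$, $\UCB$, $C^*_\delta(G)$ & $G$ discrete and amenable & \ref{positive}, \ref{thm-Cr}\\
\hline
$C^*(G)$ & $G$ discrete and amenable & \ref{positive}, \ref{thm-full}\\
\hline
$L^p(VN(G))$, $L^p(G)$, $1<p<\infty$ & $G$ discrete and amenable & \ref{positive}, \ref{thm-LpVN}, \ref{thm-Lp}\\
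\hline
$L^2(VN(G))_c$, $L^1(G)$ & $G$ discrete & \ref{thm-column}, \ref{thm-Lp}\\
\hline
$VN(G)$, $L^\infty(G)$ & $G$ finite & \ref{positive}, \ref{thm-Cr}, \ref{thm-Linfty}\\
\hline
$A(G)^{**}$, $\UCB^*$ & $G$ finite & \ref{positive}, \ref{thm-dual}\\
\hline
$B(G)$ & $G$ compact, or\newline $\dim B(G)/A(G)=1$ & \ref{thm-B}\\
\hline
\end{tabular}
\end{center}

\end{document}
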